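# Beyond channel shortening: the optimal trade-off between rate and trellis size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rusek and Edfors showed that, for Gaussian inputs, the best channel shortening receiver of memory $K$ achieves a truncated chain rule of mutual information. We extend their formula to arbitrary channels, independent inputs and deterministic trellises. We then show that other trellises of the same size do far better, and we prove matching converses. On the ideal low-pass channel with any finite constellation $\mathcal A$ and $|\mathcal A|^K$ states, the least rate loss per symbol is $\Theta(1/K)$ for channel shortening, $e^{-\Theta(K^{1/3})}$ for deterministic trellises, and $e^{-\Theta(K)}$ for general forward–backward receivers. We obtain the corresponding laws for every even, piecewise analytic, non-analytic spectrum.

## 1. Background and results

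Let the input $X=(X_1,\dots,X_n)$ have a product law $Q$. Let $Y$ be the channel output and $P(\cdot|y)$ the posterior. A metric $q(x,y)\ge0$ defines an approximate posterior $R(\cdot|y)\propto q(\cdot,y)Q$. As in [1], its achievable rate is $I(q)=\mathbb E\log (dR/dQ)$. Its loss is
$$\operatorname{Loss}(q)=I(X;Y)-I(q)=\mathbb E\,\mathrm{KL}\big(P(\cdot|Y)\,\|\,R(\cdot|Y)\big).$$

### Previous results

Rusek and Edfors [1, Theorem 2 and Corollary 3], building on Rusek and Prlja [2], consider Gaussian $X$ and $Y=HX+N$. Their metrics are $\exp(2\operatorname{Re}x^*H_{\rm r}y-x^*G_{\rm r}x)$ with $G_{\rm r}$ of bandwidth $K$. They prove
$$\max_q I(q)=\sum_k I(X_k;Y\mid X_{k-1},\dots,X_{k-K}).\tag{1}$$
Hu and Rusek [3] extend this design to iterative receivers. For finite constellations, finite-state rate bounds have been optimized numerically [4], and specific reduced-state receivers have been analyzed [5]. I know of no earlier determination of the optimal loss as a function of the number of states.

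The closest quantitative results come from other fields.

- Gibbs states of quantum chains whose couplings decay faster than $j^{-2}$ have matrix product approximations of quasi-polynomial size (Achutha et al. [6]), and in fact of polynomial size (Kim et al. [7]).
- Mackay et al. [8] find nearly sharp rank laws for short-range quantum dynamics.
- For linear prediction with memory decaying like $j^{-p}$, a context of length $K$ gives error $\Theta(K^{1-2p})$, while error $\varepsilon$ requires $\Theta(\log^2(1/\varepsilon))$ continuous state variables [9].

### New results

A *deterministic trellis* has a fixed initial state and state updates $s_k=\phi_k(s_{k-1},x_k,y)$. Its metrics are the products $q=\prod_k\gamma_k(s_{k-1},x_k,y)$ with arbitrary weights $\gamma_k\ge0$.

**Theorem 1.** For every channel with independent inputs and $I(X;Y)<\infty$, and every deterministic trellis,
$$\max_q I(q)=\sum_k I(X_k;\,S_{k-1},Y).$$
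If the maps $\phi_k$ do not depend on $y$, this equals $\sum_k I(X_k;Y\mid S_{k-1})$.

The proof is elementary. Taking the state to be the last $K$ symbols shows that (1) is the exact optimum for every input law once arbitrary branch weights are allowed. To beat (1), one must therefore change the trellis. The main theorem determines how much this gains.

**The channel.** The inputs are i.i.d. on a finite set $\mathcal A\subset\mathbb C$ with at least two points, each of positive probability. Let $Y=HX+N$ with $N\sim\mathcal{CN}(0,I)$ and
$$H^*H=G=(g_{k-j})_{k,j\le n},\qquad g_j=\frac1{2\pi}\int_{-\pi}^{\pi} f(\omega)e^{\mathrm ij\omega}\,d\omega .$$
The spectrum $f\ge0$ is even, so $G$ is real. We assume that $f$ is piecewise analytic: finitely many points $\theta_l$ cut the circle into arcs, and $f$ continues analytically from each arc to a neighborhood of its closure.

We also assume that $f$ is not analytic, and let $p-1$ be the lowest order of a derivative that jumps. The ideal low-pass channel studied in [1] has $p=1$. A raised-cosine spectrum supported inside $(-\pi,\pi)$ has $p=3$.

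**The receivers.** We compare three nested classes with at most $S$ states.

- **CS** (channel shortening): the state is the last $K$ symbols, and $S=|\mathcal A|^K$.
- **DET:** any deterministic trellis.
- **LIN:** any nonnegative metric $q=M_1(x_1,y)\cdots M_n(x_n,y)$. Here the $M_k$ are complex matrices with at most $S$ rows and columns, $M_1$ is a row and $M_n$ is a column.

In all three classes, the forward–backward recursion computes the marginals of $R$ in $O(|\mathcal A|S^2)$ operations per symbol. For each class, let $S(\varepsilon)$ be the least number of states that gives loss at most $n\varepsilon$ for all large $n$.

**Theorem 2 (main theorem).** Put $L=\log(1/\varepsilon)$. As $\varepsilon\to0$, the order of $\log S(\varepsilon)$ is as follows.

| Class | $p=1$ | $p\ge2$ |
|---|---|---|
| CS | $\Theta(1/\varepsilon)$ | $\Theta(\varepsilon^{-1/(2p-1)})$ |
| DET | $\Theta(L^3)$ | $\Theta(L^3)$ |
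| LIN | $\Theta(L)$ | $\Theta(L^{2/3})$ |

Thus the truncated chain rule (1) loses $\Theta(K^{1-2p})$ per symbol. The best LIN receiver with the same number of states loses $e^{-\Theta(K)}$ if $p=1$, and $e^{-\Theta(K^{3/2})}$ if $p\ge2$.

The constructions are explicit and use $y$ only through the matched filter output $\tilde y=H^*y$. The converses allow arbitrary dependence on $y$. The posterior has couplings of order $j^{-p}$, so $p=1,2$ lie outside the hypotheses of [6, 7]. For $p\ge3$ our bound for these posteriors is subpolynomial, where [7] is polynomial.

The results are asymptotic, and the constants depend on $f$ and the input law. They concern the rate $I(q)$ of [1], without feedback from an outer decoder.

## 2. Theorem 1 and preliminaries

**Proof of Theorem 1.** Fix $y$. Define $\beta_n=1$ and
$$\beta_{k-1}(s)=\int\gamma_k(s,x,y)\,\beta_k(\phi_k(s,x,y))\,Q_k(dx).$$
Then $R$ is the product of the kernels $R_k(dx_k|s_{k-1},y)=\gamma_k\beta_kQ_k(dx_k)/\beta_{k-1}$. States with $\beta_{k-1}\in\{0,\infty\}$ have $R$-probability zero, and there we define $R_k$ arbitrarily. The chain rule for divergence gives
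$$\operatorname{Loss}(q)=\sum_k I(X_k;X_{<k}\mid S_{k-1},Y)+\sum_k\mathbb E\,\mathrm{KL}\big(P_{X_k|S_{k-1},Y}\,\|\,R_k\big).$$
The second sum vanishes for $\gamma_k=dP_{X_k|S_{k-1},Y}/dQ_k$. Subtracting the first sum from $I(X;Y)=\sum_kI(X_k;X_{<k},Y)$ gives the formula. If the $\phi_k$ ignore $y$, then $S_{k-1}$ is independent of $X_k$, which gives the second form. ∎

From now on, $c$ and $C$ denote positive constants that depend only on $f$ and the input law. After an affine change of the alphabet and a rescaling of $f$, we may assume that $\mathbb EX_k=0$, that $|X_k|\le1$, and that $\mathcal A$ contains points $a_0,a_1$ with $\zeta=a_1-a_0>0$. The likelihood is
$$W(y|x)\propto\exp(2\operatorname{Re}x^*\tilde y-x^*Gx).$$

**The taps.** Shift the integral over each arc upward by a small $\delta>0$. For $j\ge1$ this gives
$$g_j=\sum_le^{\mathrm ij\theta_l}\int_0^\delta e^{-jt}\psi_l(t)\,dt+\rho_j,\qquad|\rho_j|\le Ce^{-\delta j}.\tag{2}$$
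Here $\psi_l(t)=\frac{\mathrm i}{2\pi}(f_l^+-f_l^-)(\theta_l+\mathrm it)$, where $f_l^\pm$ are the continuations from the two sides of $\theta_l$. Expanding $\psi_l$ at zero yields
$$g_j=j^{-p}\big(\Psi(j)+O(1/j)\big),\qquad\Psi(j)=\sum_lc_le^{\mathrm ij\theta_l},\tag{3}$$
where the $c_l$ are not all zero.

**Quadratic forms.** We use the Hanson–Wright bound [10, proof of Theorem 1.1]. If a real vector $U$ has independent centered coordinates bounded by 1, and $M$ is real symmetric with $\|M\|\le c$, then
$$\log\mathbb E\exp(U^TMU-\mathbb EU^TMU)\le C\|M\|_F^2.$$
Apply this to $\operatorname{Re}X$ and $\operatorname{Im}X$ and use Cauchy–Schwarz. For $\|M\|\le c$ we get
$$\log\mathbb Ee^{X^*MX}\le\begin{cases}C\|M\|_F^2,&M\text{ real symmetric with zero diagonal},\\ C\operatorname{tr}M,&M\succeq0.\end{cases}\tag{4}$$
In the second case, first bound the form by twice the sum of its values at $\operatorname{Re}X$ and $\operatorname{Im}X$.

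**Lemma 3.** If $q=We^{-\Delta(x)}$, then $\operatorname{Loss}(q)\le\mathbb E\Delta+\log\mathbb Ee^{-\Delta}$. In particular, the loss is at most $\mathbb E\Delta$ when $\Delta\ge0$.

*Proof.* The loss equals $\mathbb E\Delta+\mathbb E\log\mathbb E[e^{-\Delta}|Y]$. Apply Jensen's inequality. ∎

## 3. Constructions

It suffices to achieve loss $Cn\varepsilon$.

### 3.1 A sum of local squares

We write the interaction as a sum of squares. Discarding terms then only decreases the metric, so Lemma 3 controls the loss. The decomposition borrows ideas from the fast multipole method [11] and wavelet compression [12].

**Lemma 4.** There is a finite decomposition
$$-x^*Gx=\sum_kt_k|x_k|^2+\sum_a|u_a(x)|^2$$
with real $t_k$. Each $u_a$ is a linear form supported on an interval $I_a\subset[1,2n]$, where $x_k=0$ for $k>n$. There are numbers $\lambda_a$ with $\|u_a\|^2\le\lambda_a\le1/e$ such that, for every position $k$:

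- **(a)** $\displaystyle\sum_{I_a\ni k,\ m\le|I_a|<2m}\lambda_a^{3/4}\le C$ for every $m\ge1$.
- **(b)** $\displaystyle\sum_{I_a\ni k}\lambda_a^{-1/4}|u_a(x)|^2\le C\|x\|^2$ for every $x\in\mathbb C^n$.
- **(c)** If $p\ge2$, then $\#\{a:k\in I_a,\ \lambda_a\ge e^{-t}\}\le Ct^2$ for every $t\ge1$.

*Proof.* By padding with zeros, assume that $n$ is a power of two. It is enough to obtain $\lambda_a\le C$, since each square can be split into boundedly many equal parts. Note that the bound in (c) implies (a) and (b).

*Step 1: continuous spectra.* Here $|\psi_l(t)|\le Ct$, and we prove (c). This step does not use $f\ge0$. For $z\ne0$ we have
$$-2\operatorname{Re}(z\bar\beta\alpha)=|z|\,\Big|\beta-\frac z{|z|}\alpha\Big|^2-|z|\,|\alpha|^2-|z|\,|\beta|^2.\tag{5}$$
Apply (5) to single pairs of symbols to handle the adjacent pairs and the remainders $\rho_j$. A position lies in the span of at most $j+1$ pairs at distance $j$, and each has $\lambda_a\le Ce^{-\delta j}$. These squares satisfy (c).

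Every pair $j<k$ with $k-j\ge2$ lies in a unique $I\times I'$, where $I,I'$ are non-adjacent dyadic intervals of equal length $w$ with adjacent parents.

Call a linear form *smooth on $I$ with mass $\mu$* if it equals $\sum_{j\in I}e^{-\mathrm ij\theta_l}F(j)x_j$ for some $l$, where $F$ is analytic with $|F|^2\le\mu$ on the disc of radius $3|I|/4$ about the center of $I$. Its restriction to either half of $I$ is smooth on that half with the same mass.

Let $b$ be the midpoint of the centers of $I$ and $I'$, and factor
$$e^{-(k-j)t}=e^{-(k-b)t}e^{-(b-j)t}.$$
The main term of (2) then contributes $-2\operatorname{Re}\sum_l\int\bar\beta\alpha\,dt$ on $I\times I'$. Here $\alpha$ and $\beta$ are smooth on $I$ and $I'$ with mass $|\psi_l(t)|e^{-wt/2}$. The total mass, integrated over $t$, is at most $Cw^{-2}$.

Identity (5) produces $|\alpha-\beta|^2$ and two negative squares. Push each negative square down the dyadic tree using
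$$-|\alpha_1+\alpha_2|^2=|\alpha_1-\alpha_2|^2-2|\alpha_1|^2-2|\alpha_2|^2,$$
where $\alpha_1,\alpha_2$ are the restrictions to the two halves. The total mass arriving at an interval of length $w$ is at most
$$C\sum_{s\ge0}2^s(2^sw)^{-2}\le Cw^{-2}.$$
At the leaves, the negative squares become terms $t_k|x_k|^2$.

We are left with one positive semidefinite form for each pair $(I,I')$ and one for each pair of siblings. Each is an integral of terms $|\alpha-\beta|^2$, with $\alpha,\beta$ smooth on two fixed intervals of length $w$ and total mass at most $Cw^{-2}$.

On its interval, each $F$ is within $C\sqrt\mu\,(2/3)^r$ of a polynomial of degree less than $r$. The form is therefore at most $Cw^{-1}(4/9)^r\|x\|^2$ on a subspace of codimension $O(r)$. So its $r$-th eigenvalue is at most $Cw^{-1}e^{-cr}$. Each position is spanned by $O(1)$ such forms for each dyadic $w$. Diagonalizing them proves (c).

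*Step 2: jumps.* Let $p=1$. Subtracting sawtooth functions makes $f$ continuous. It remains to treat Hermitian matrices with zero diagonal and entries
$$\Theta_{kj}=c_le^{\mathrm i(k-j)\theta_l}/(k-j).$$
Conjugating by a diagonal unitary, we may take $\theta_l=0$. This kernel is bounded on $\ell^2(\mathbb Z)$.

Let $\chi_I$ be the orthonormal Haar basis, with the constant vector treated as an extra function attached to $[1,n]$. Let $\Theta_{IJ}$ be the entries in this basis. The diagonal entries vanish by antisymmetry. For $|J|=v\le|I|=w$, with $\chi_J$ of mean zero, we claim that
$$|\Theta_{IJ}|\le\frac{C(v/w)^{1/2}}{1+D'/v},\qquad\text{and}\qquad|\Theta_{IJ}|\le \frac{C(vw)^{3/2}}{D^3}\ \text{ if }D\ge w.\tag{6}$$
Here $D=\operatorname{dist}(I,J)$, and $D'$ is the distance from $J$ to the nearest endpoint or midpoint of $I$.

The second bound follows from the zero means of both functions. For the first, note that the sequence $\Theta\chi_J$ on $\mathbb Z$ has bounded $\ell^2$ norm and sum zero. It is $O(v^{3/2}/r^2)$ at distance $r\ge v$ from $J$. Its partial sum up to a point $b$ is therefore $O\big(v^{1/2}/(1+\operatorname{dist}(b,J)/v)\big)$. Pairing with $\chi_I$ gives the claim.

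Fix $I$ and let $v=2^{-s}w$. By (6), the sum of $|\Theta_{IJ}|^{3/4}$ over intervals $J$ of length $v$ is

- $O(2^{-s/8})$ over those within distance $w$ of $I$;
- $O(2^{-s/8}(w/m)^{5/4})$ over those at distance in $[m,2m)$, for $m\ge w$.

For fixed $J$, the sum over $I$ of length $2^s|J|$ is $O(2^{-3s/8})$. Hence the row sums of $|\Theta_{IJ}|^{3/4}$ are bounded. So are the row sums $r_I$ of $|\Theta_{IJ}|$, say $r_I<C_0$.

Put $\xi_I=\langle x,\chi_I\rangle$ and apply (5) to every pair $\xi_I,\xi_J$. Write the leftover terms as
$$-\sum_Ir_I|\xi_I|^2=\sum_I(C_0-r_I)|\xi_I|^2-C_0\|x\|^2.$$
The row sum bound gives (b). A position is within distance $2m$ of $O(m/w)$ dyadic intervals of length $w<2m$. The sum in (a) is therefore at most
$$C+C\sum_{w<2m\text{ dyadic}}(m/w)(w/m)^{5/4}\le C.\qquad∎$$

Summing (a) over positions and dyadic scales gives
$$\mathbb E\sum_{|I_a|>m}|u_a(X)|^2\le\sum_{|I_a|>m}\lambda_a\le Cn/m.\tag{7}$$

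### 3.2 Upper bound for CS

For $p=1$, discard the squares with $|I_a|>K$. By Lemma 3 and (7), the loss is at most $Cn/K$.

For $p\ge2$, discard the entries of $G$ outside bandwidth $K$. By (3), the discarded matrix has norm $O(K^{1-p})$ and squared Frobenius norm $O(nK^{1-2p})$. Lemma 3 and (4) give loss $O(nK^{1-2p})$ for large $K$.

Both metrics have the form used in [1].

### 3.3 Upper bound for LIN

Discard the squares with $|I_a|>1/\varepsilon$, and call their sum $\Delta_0$. By (7), $\mathbb E\Delta_0\le Cn\varepsilon$. Below, $a$ ranges over the remaining nonzero squares.

We expand the exponential of each square and impose a joint budget on the orders. This is related to the truncation of boson numbers in [13].

Let $e_a=\log(1/\lambda_a)\ge1$ and $B=C_1L$, with $C_1$ large. Call a family of integers $\nu_a\ge0$ *admissible* if $\sum_{I_a\ni k}e_a\nu_a\le B$ for every $k\le n$. Define
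$$q(x,y)=\exp\Big(2\operatorname{Re}x^*\tilde y+\sum_kt_k|x_k|^2\Big)\sum_{\nu\text{ admissible}}\ \prod_a\frac{|u_a(x)|^{2\nu_a}}{\nu_a!}.$$

*Loss.* We have $q\propto We^{-\Delta_0}\pi(x)$, where $\pi(x)$ is the probability that independent Poisson variables with means $|u_a(x)|^2$ are admissible. Let $\pi_k$ be the probability of the constraint at $k$. The constraints are decreasing events, so Harris's inequality gives $\pi\ge\prod_k\pi_k$.

Put $V_k=\sum_{I_a\ni k}\lambda_a^{-1/4}|u_a(X)|^2$. The event that all these counts are zero, and Chernoff's bound, give respectively
$$\pi_k\ge e^{-V_k},\qquad1-\pi_k\le e^{V_k-B/4}.$$
Hence
$$-\log\pi_k\le2e^{-B/8}+V_k\mathbf 1\{V_k>B/8\}.$$
By Lemma 4(a) and (b), the form $V_k$ has trace $O(L)$ and norm $O(1)$. So (4) gives $\mathbb Ee^{cV_k}\le e^{CL}$. For large $C_1$ it follows that $\mathbb E[-\log\pi_k]\le\varepsilon$. Lemma 3 with $\Delta=\Delta_0-\log\pi\ge0$ gives loss at most $Cn\varepsilon$.

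*States.* If $u(x)=\sum_ku_kx_k$, then
$$\frac{|u(x)|^{2\nu}}{\nu!}=\nu!\sum_{\sum i_k=\sum i'_k=\nu}\ \prod_k\frac{(u_kx_k)^{i_k}\,(\overline{u_kx_k})^{i'_k}}{i_k!\,i'_k!}.$$
Thus $q$ is a sum over trellis paths. For each $I_a$ crossing the current cut, the state stores $\nu_a$ and the two running sums of exponents. A branch chooses $\nu_a$ when $I_a$ begins, checks the budget at its own position, and checks the running sums when $I_a\cap[1,n]$ ends.

Since $\sum_\nu(\nu+1)^2z^\nu\le(1-z)^{-4}$, for every $\beta>0$ we have
$$\log S\le\beta B+4\max_k\sum_{I_a\ni k}-\log(1-\lambda_a^\beta).$$
For $p=1$, take $\beta=3/4$. Lemma 4(a) gives $\log S=O(L)$.

For $p\ge2$, Lemma 4(c) bounds the sum by
$$C\int_0^\infty\frac{\beta t^2}{e^{\beta t}-1}\,dt=O(\beta^{-2}).$$
Taking $\beta=L^{-1/3}$ gives $\log S=O(L^{2/3})$.

### 3.4 Upper bound for DET

Let $r=1-\varepsilon^2$, let $\mathcal P_r$ be the Poisson kernel of mean one, and let $f_r=\mathcal P_r*f$. The kernel has mass $O(\varepsilon)$ outside $[-\varepsilon,\varepsilon]$. So $|f-f_r|\le C\varepsilon$ at distance more than $\varepsilon$ from every $\theta_l$. Also $\mathcal P_{1-\varepsilon}\ge c/\varepsilon$ on $[-\varepsilon,\varepsilon]$. For large $C_2$ we therefore have
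$$\tilde f:=f_r+C_2\varepsilon\Big(1+\sum_l\mathcal P_{1-\varepsilon}(\cdot-\theta_l)\Big)\ge f.$$
Let $\tilde G$ be the Toeplitz matrix of $\tilde f$. Then $\Delta_0=x^*(\tilde G-G)x$ is nonnegative and has mean $O(n\varepsilon)$. For $j\ge1$,
$$\tilde g_j=r^jg_j+C_2\varepsilon\sum_l(1-\varepsilon)^je^{\mathrm ij\theta_l}.$$

We now make a standard approximation by exponential sums (compare [6]). In (2), drop $\rho_j$ for $j>CL$, and drop the range $t<\varepsilon^3$. Cover the remaining range by $O(L)$ intervals $[t_0,2t_0]$. On each, interpolate $t\mapsto e^{-jt}$ at $m=O(L)$ Chebyshev nodes. Uniformly in $j$, the error is at most
$$2(t_0/4)^mj^me^{-jt_0}/m!\le2\cdot4^{-m}\le\varepsilon^3.$$
Since $\sum_jr^j\le\varepsilon^{-2}$, the sequence $(\tilde g_j)_{j\ge1}$ is within $O(\varepsilon)$ in $\ell^1$ of a filter of length $O(L)$ plus a sum $\sum_\nu\alpha_\nu z_\nu^j$. This sum has $O(L^2)$ terms with $|z_\nu|\le r$. The Lebesgue constant of the nodes is $O(\log m)$, so $\sum|\alpha_\nu|=O(L)$.

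The state holds the last $O(L)$ symbols and one register $v_\nu$ per exponential. Each register starts at zero and is updated by rounding $z_\nu(v_\nu+x_k)$ to $\varepsilon^4(\mathbb Z+\mathrm i\mathbb Z)$. It has accumulated error at most $\varepsilon^2$ and modulus $O(\varepsilon^{-2})$, so it takes $O(\varepsilon^{-12})$ values. Hence $\log S=O(L^3)$.

The state before time $k$ determines a number $\hat u_k$ within $O(\varepsilon)$ of $\sum_{j<k}\tilde g_{k-j}x_j$. Use the branch weight
$$\exp\big(2\operatorname{Re}\bar x_k(\tilde y_k-\hat u_k)-\tilde g_0|x_k|^2\big).$$
Then $\Delta=\Delta_0+O(n\varepsilon)$ uniformly in $x$, and Lemma 3 gives loss $O(n\varepsilon)$.

## 4. Converses

For a set $T$ of positions, the *channel on $T$* has input $X_T$ and Gram matrix $G_{TT}$. It is what remains when all other symbols are revealed.

### 4.1 Three tools

**Lemma 5 (free symbols).** There is $\kappa>0$ such that the channel on any $T$ admits side information $\Xi$ with these properties:

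- $X-\Xi-Y$ is a Markov chain.
- $\Xi$ specifies a set $U$ that contains each position independently with probability $\kappa$.
- Given $\Xi$, the symbols outside $U$ are known, and those in $U$ are independent and uniform on $\{a_0,a_1\}$.

*Proof.* Let $\Lambda=\sup f$. Since $\|H\|^2\le\Lambda$, we can generate $Y$ from the scalar observations $Z_k=\sqrt\Lambda X_k+N_k'$ by applying $H/\sqrt\Lambda$ and adding independent noise.

Let $\varphi(x,z)$ be the joint density of $(X_k,Z_k)$. Put $\mu(z)=\min_i\varphi(a_i,z)$ and $\kappa=2\int\mu>0$. With probability $\kappa$, draw $X_k$ uniformly from $\{a_0,a_1\}$, draw $Z_k$ independently with density $2\mu/\kappa$, and put $k$ in $U$. Otherwise draw the pair from the normalized remainder of $\varphi$ and reveal $X_k$. ∎

For disjoint sets $A,B$, write $\mathcal J(A,B)=I(X_A;X_B\mid Y,X_{(A\cup B)^c})$.

**Lemma 6.** Let $F=\|G_{BA}\|_F$. Then $\mathcal J(A,B)\ge c\min(1,F^2)$. If $F\le c$, then also $\mathcal J(A,B)\le CF^2$.

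*Proof.* Work in the channel on $A\cup B$. There $\mathcal J$ is the least loss of a posterior approximation that factorizes over $A$ and $B$. Deleting the cross term of $x^*Gx$ gives such an approximation, so the upper bound follows from Lemma 3 and (4).

For the lower bound we use the cut-and-paste idea from communication complexity. Let $X'$ be a second independent sample from the posterior. Swapping $X_B$ and $X'_B$ multiplies the probability of the pair by $e^D$, where
$$D=2\operatorname{Re}(X_B-X'_B)^*G_{BA}(X_A-X'_A).$$
If $R$ is the product of the two marginals of $P$, then $R\otimes R$ is invariant under the swap. The triangle inequality and the bound $\|\sqrt\mu-\sqrt\nu\|_2^2\le\mathrm{KL}(\mu\|\nu)$ give
$$8\mathcal J\ge\mathbb E(1-e^{D/2})^2\ge c\,\mathbb E\min(1,D^2).$$

Given $(\Xi,Y,X')$, the variable $D$ is a polynomial of degree at most two in independent uniform signs. Its quadratic coefficients are $\zeta^2G_{kj}/2$ for $k\in B\cap U$ and $j\in A\cap U$. Let $F_U^2$ be the sum of these $G_{kj}^2$.

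Bonami's inequality $\mathbb ED^4\le81(\mathbb ED^2)^2$ and the Paley–Zygmund inequality, applied conditionally, show that the conditional mean of $\min(1,D^2)$ is at least $c\min(1,F_U^2)$. Finally, for $F>0$, we have $\min(1,F_U^2)\ge(F_U^2/F^2)\min(1,F^2)$ and $\mathbb EF_U^2=\kappa^2F^2$. ∎

**Lemma 7 (localization).** Suppose receivers with $S$ states and loss at most $n\varepsilon$ exist for arbitrarily large $n$. Let $T=A\cup B$ lie in an interval of length $m$, with $A$ to the left of $B$ and $|T|m^{1-2p}\le c$. Then the channel on $T$ has a posterior approximation $R>0$ with loss at most
$$\eta=4m\varepsilon+C|T|m^{1-2p}$$
and with the following structure for each $y$.

- **CS:** $R$ is a product over $A$ and $B$, provided at least $K$ positions separate them.
- **DET:** $R=\alpha(x_A)\beta(s(x_A),x_B)$, where $s$ takes at most $S$ values.
- **LIN:** the matrix $R(x_A,x_B)$ has rank at most $S$.

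*Proof.* Divide the positions into at least $n/4m$ consecutive windows of length $2m$, plus a remainder. By the chain rule, some window has expected divergence at most $4m\varepsilon$, conditionally on $Y$ and all earlier symbols. Translate $T$ into the first half of this window.

Let $Z$ be the set of positions after the window, and let $V=(Y,X_{(T\cup Z)^c})$. For the conditional laws of $X_T$, the chain rule gives $\mathbb E\,\mathrm{KL}(P(\cdot|V)\|R(\cdot|V))\le4m\varepsilon$. Therefore
$$\mathbb E\,\mathrm{KL}\big(P(\cdot|Y,X_{T^c})\,\|\,R(\cdot|V)\big)\le4m\varepsilon+\mathcal J(T,Z)\le\eta,$$
by Lemma 6 and (3). Fix a value of $X_{T^c}$ for which this bound still holds.

The structure follows by cutting the trellis between $A$ and $B$. It is preserved by fixing symbols and by summing over $x_Z$. Positivity holds almost surely because the loss is finite and $P>0$. ∎

Taking $m=\lceil\varepsilon^{-1/2}\rceil$ gives
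$$\eta\le C\varepsilon^{1/3}\quad\text{whenever $T$ lies in an interval of length }\varepsilon^{-1/6}.\tag{8}$$

### 4.2 Lower bound for CS

The mean of $|\Psi|^2$ over long intervals tends uniformly to $\sum_l|c_l|^2>0$. Hence, if $A,B$ are intervals of large length $w$ separated by $w$ positions, (3) gives $\|G_{BA}\|_F^2\ge cw^{2-2p}$. By Lemma 6,
$$\mathcal J(A,B)\ge cw^{2-2p}.\tag{9}$$

We may assume that $K$ is large, since increasing $K$ enlarges the class. Apply Lemma 7 with $w=K$ and $m=\Gamma K$. This gives
$$cK^{2-2p}\le4\Gamma K\varepsilon+C\Gamma^{1-2p}K^{2-2p}.$$
For a large constant $\Gamma$, it follows that $\varepsilon\ge cK^{1-2p}$.

### 4.3 Lower bound for LIN when $p=1$

Let $\Gamma$ be a large even constant and $w_i=\Gamma^i$. Put
$$A_i=(-3w_i/2,-w_i/2],\qquad B_i=(w_i/2,3w_i/2],\qquad T_i=A_i\cup B_i.$$
Take $1\le i\le d$, with $d$ maximal subject to $3w_d\le\varepsilon^{-1/6}$. Let $A$, $B$ and $T$ be the respective unions.

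By (3), $\|G_{T_{>i},T_i}\|_F^2\le C/\Gamma$. In the channel on $T$, the chain rule, (9) and Lemma 6 give
$$I(X_A;X_B|Y)\ge\sum_iI(X_{A_i};X_{B_i}\mid Y,X_{T_{<i}})\ge\sum_i\big(\mathcal J(A_i,B_i)-\mathcal J(T_i,T_{>i})\big)\ge cd.$$

A joint law $R(a,b)$ of rank at most $S$ has mutual information at most
$$\log\sum_{a,b}\frac{R(a,b)^2}{R(a)R(b)}\le\log S.$$
This follows from Jensen's inequality and the fact that the singular values of $R(a,b)/\sqrt{R(a)R(b)}$ are at most one.

Two laws on $\mathcal A^T$ at total variation distance $t$ have entropies within $t|T|\log|\mathcal A|+\log2$ of each other, and so do their marginals. Pinsker's inequality and (8) now give
$$cd\le\log S+C(1+|T|\sqrt\eta)\le\log S+C.$$
Since $d\ge cL$, we conclude that $\log S\ge cL$.

### 4.4 Well-conditioned clusters

The last two bounds use many clusters of past symbols whose effects on the future can be distinguished.

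**Lemma 8.** Let $h$ be a large integer, $d=h^2$ and $w=\lceil e^h\rceil$. There are disjoint sets $A_1,\dots,A_d$ of $w$ positions each, and positions $b_1,\dots,b_d$ to their right, all within an interval of length $e^{Ch}$. There are also a real symmetric matrix $M$ and a number $1\le\mu\le e^{Ch}$ such that $M^{-1}$ has absolute row sums at most $\mu$, and
$$|G_{b_ij}-M_{ik}|+|G_{b_ij}|^2\le e^{-2h}/\mu\qquad(j\in A_k).\tag{10}$$

*Proof.* Consider the $d\times d$ matrix
$$(e^{i/h}+e^{k/h})^{-p}=e^{-p(i+k)/2h}\Big(2\cosh\frac{i-k}{2h}\Big)^{-p}.$$
By the beta integral, the Fourier transform of $(2\cosh(u/2))^{-p}$ is $|\Gamma(p/2+\mathrm i\xi)|^2/\Gamma(p)\ge ce^{-4|\xi|}$. Write the quadratic form as a Fourier integral and restrict it to $|\xi|\le\pi h$. Parseval's identity shows that the least eigenvalue is at least $ce^{-(4\pi+p)h}$.

Put $n_i=\lceil e^{C_3h+i/h}\rceil$ with $C_3=4\pi+p+1$, and let $M^0_{ik}=(n_i+n_k)^{-p}$. The $n_i$ are distinct. The matrix $e^{pC_3h}M^0$ differs from the one above by $O(e^{-C_3h})$ in each entry. So $(M^0)^{-1}$ has absolute row sums at most $e^{C_4h}$ for some constant $C_4$.

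Since $g_j$ is real, (3) gives $\operatorname{Im}\Psi(j)\to0$. We can therefore fix $j_0\ge1$ with $\operatorname{Re}\Psi(j_0)\ne0$. Let $\Omega=\lceil e^{(C_4+4)h}\rceil$. By Dirichlet's simultaneous approximation theorem, there is an integer $1\le D\le e^{Ch}$ such that every $D\theta_l/2\pi$ is within $1/(\Omega^2n_d)$ of an integer. Set
$$b_i=j_0+D\Omega n_i,\qquad A_k=\{-D(\Omega n_k+s):0\le s<w\},\qquad\gamma=\frac{\operatorname{Re}\Psi(j_0)}{(D\Omega)^p}.$$
For $j\in A_k$ we have
$$\Psi(b_i-j)=\Psi(j_0)+O(1/\Omega),\qquad b_i-j=D\Omega(n_i+n_k)\big(1+O(w/\Omega)\big).$$
By (3), $G_{b_ij}=\gamma(M^0_{ik}+O(w/\Omega))$. Take $M=\gamma M^0$ and $\mu=e^{C_4h}/|\gamma|$. Since $e^{-Ch}\le|\gamma|\le C/\Omega$, all the claims follow. ∎

Apply Lemma 7 with $A=\bigcup_kA_k$ and $B=\{b_1,\dots,b_d\}$. In both applications below, $e^{Ch}\le\varepsilon^{-1/30}$, so (8) holds. Put $\tau=\varepsilon^{1/12}$.

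**Lemma 9.** Let $r\ge1$. Except with probability $(C|T|)^r\varepsilon^{1/24}$, every $x$ within Hamming distance $r$ of $X_T$ satisfies $|R(x|Y)/P(x|Y)-1|\le\tau$.

*Proof.* Call $(x,y)$ bad if this inequality fails. By the Markov and Pinsker inequalities, $(X_T,Y)$ is bad with probability at most $\sqrt{2\eta}/\tau\le C\varepsilon^{1/12}$.

Let $\tilde X$ be obtained by overwriting at most $r$ fixed coordinates with fixed values. The law of $\tilde X$ is at most $C^rQ$. The likelihood ratio $W(\cdot|x)/W(\cdot|\tilde x)$ has second moment $\exp(2\|H(x-\tilde x)\|^2)\le C^r$ under $W(\cdot|\tilde x)$. By Cauchy–Schwarz, $(\tilde X,Y)$ is bad with probability at most $C^r\varepsilon^{1/24}$. Sum over the at most $(|T||\mathcal A|)^r$ ways of overwriting. ∎

### 4.5 Lower bound for DET

Take $h=\lfloor cL\rfloor$ with $c$ small, and $r=1$. The event of Lemma 9 has probability at least $1/2$. We show that on this event the state reveals all the cluster sums
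$$\sigma_k=\sum_{j\in A_k}\operatorname{Re}X_j.$$

Consider the log-odds of $a_1$ against $a_0$ at position $b_i$, with the other symbols at their true values. Under $P$, it equals a function of $(X_B,Y)$ minus $2\zeta\sum_{j\in A}G_{b_ij}\operatorname{Re}X_j$. Under $R$, it is a function of $(s,X_B,Y)$, where $s$ is the state from Lemma 7. On our event the two differ by $O(\tau)$.

Apply $M^{-1}$ and use (10). The triple $(s,X_B,Y)$ then determines every $\sigma_k$ to within
$$C\mu\tau+dwe^{-2h}=o(1).$$
Given $\Xi$, the vector $\sigma$ lies in a known translate of $\zeta\mathbb Z^d$. Hence some function of $(s,X_B,Y,\Xi)$ equals $\sigma$ with probability at least $1/2$.

On the other hand, given $(X_B,Y,\Xi)$, the $\sigma_k/\zeta$ are independent shifted binomial variables with $|U\cap A_k|$ fair trials. No value of $\sigma$ has conditional probability above $\prod_k(1+|U\cap A_k|)^{-1/2}$. The mean of this product is at most $(\kappa w)^{-d/2}$.

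There are at most $S$ values of $s$, so $1/2\le S(\kappa w)^{-d/2}$. Thus $\log S\ge ch^3\ge cL^3$.

### 4.6 Lower bound for LIN when $p\ge2$

Take $h=\lfloor cL^{1/3}\rfloor$ with $c$ small, and $r=2d$. Then $(C|T|)^r\le e^{Ch^3}$, so the event of Lemma 9 has probability $1-o(1)$. With probability $1-o(1)$, each $A_k$ also contains $d$ distinct positions $j(1,k),\dots,j(d,k)$ carrying the symbol $a_0$. Fix an outcome $(x,y)$ with both properties.

Let $\Sigma$ be a set of at most $d$ of these positions, and let $u\in\{0,1\}^d$. Modify $x$ by putting $a_1$ on $\Sigma$ and $a_{u_i}$ at $b_i$. The posterior probability of the result is $\alpha_\Sigma\beta_uZ_{\Sigma,u}$, where $\alpha_\Sigma,\beta_u>0$ and
$$Z_{\Sigma,u}=\prod_{j\in\Sigma}z_j(u),\qquad z_j(u)=\exp\Big(-2\zeta^2\sum_iu_iG_{b_ij}\Big).$$
By (10), all entries of $Z$ are at most 2. Divide the corresponding values of $R$ by $\alpha_\Sigma\beta_u$. The resulting matrix $Z'$ has rank at most $S$ and is within $2\tau$ of $Z$ in every entry.

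For $j\in A_k$, (10) gives $z_j(u)-1=-2\zeta^2(Mu)_k+O(d^2e^{-2h}/\mu)$. Therefore
$$\ell_i(u):=-\frac1{2\zeta^2}\sum_k(M^{-1})_{ik}\big(z_{j(i,k)}(u)-1\big)=u_i+O(d^2e^{-2h}).$$
Define the $2^d\times2^d$ matrix
$$\Phi_{v,u}=\prod_{i:\,v_i=1}\ell_i(u)\prod_{i:\,v_i=0}\big(1-\ell_i(u)\big).$$
Each column of $\Phi-I$ has $\ell^1$ norm at most $(1+Cd^2e^{-2h})^d-1=o(1)$.

Different $\ell_i$ use disjoint sets of positions. Expanding the product therefore gives $\Phi=EZ$ for a matrix $E$ with absolute row sums at most $(C\mu)^d$. Each column of $EZ'-I$ then has $\ell^1$ norm at most
$$o(1)+2^{d+1}(C\mu)^d\tau\le o(1)+e^{Ch^3}\tau=o(1).$$
So $EZ'$ is invertible, and $S\ge\operatorname{rank}Z'\ge2^d$. Thus $\log S\ge cL^{2/3}$.

This completes the proof of Theorem 2. ∎

## References

1. F. Rusek and O. Edfors, *An information theoretic characterization of channel shortening receivers*, arXiv:1402.7258.
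2. F. Rusek and A. Prlja, *Optimal channel shortening for MIMO and ISI channels*, IEEE Trans. Wireless Commun. 11 (2012).
3. S. Hu and F. Rusek, *On the design of channel shortening demodulators for iterative receivers in MIMO and ISI channels*, arXiv:1506.07331.
4. P. Sadeghi, P. O. Vontobel and R. Shams, *Optimization of information rate upper and lower bounds for channels with memory*, arXiv:0711.4406.
5. Z. Zhang, G. M. Guvensen, M. Yuksel and H. Yanikomeroglu, *Achievable information rate for FTN under a reduced complexity BCJR receiver*, arXiv:2611.20243.
6. R. Achutha, D. Kim, Y. Kimura and T. Kuwahara, *Provably efficient simulation of 1D long-range interacting systems at any temperature*, arXiv:2409.02819.
7. D. Kim et al., *Spectral small-incremental-entangling: breaking quasi-polynomial complexity barriers in long-range interacting systems*, arXiv:2509.12014.
8. H. Mackay, D. Kim, T. V. Vu and T. Kuwahara, *Optimal low-rank compression of quantum dynamics*, arXiv:2609.27497.
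9. *The cost of long memory: state, context, and stability complexity in sequence models*, arXiv:2610.08816.
10. M. Rudelson and R. Vershynin, *Hanson–Wright inequality and sub-gaussian concentration*, Electron. Commun. Probab. 18 (2013).
11. L. Greengard and V. Rokhlin, *A fast algorithm for particle simulations*, J. Comput. Phys. 73 (1987).
12. G. Beylkin, R. Coifman and V. Rokhlin, *Fast wavelet transforms and numerical algorithms I*, Comm. Pure Appl. Math. 44 (1991).
13. I. Vilkoviskiy and D. A. Abanin, *A bound on approximating non-Markovian dynamics by tensor networks in the time domain*, arXiv:2307.15592.
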